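# The generic alignment conjecture for the Cucker–Smale system is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shvydkoy conjectured that almost every solution of the Cucker–Smale system on a torus, with a purely local kernel, aligns. As a weaker statement, he conjectured that almost every solution in dimension $n$ forms at most $2n$ clusters. We disprove both conjectures in every dimension $n\ge4$, for the standard bump kernel of small radius. For any $K\ge4$ and all large numbers of agents, a set of initial data of positive Lebesgue measure ends in exactly $K$ clusters with distinct velocities. The same holds in dimension three for a smooth radial kernel that is not monotone.

## 1. Introduction

Consider $N$ agents on $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ obeying the Cucker–Smale system [1]

$$\dot x_\alpha=v_\alpha,\qquad \dot v_\alpha=\frac1N\sum_{\alpha'=1}^N\phi(x_\alpha-x_{\alpha'})(v_{\alpha'}-v_\alpha).\tag{1}$$

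The kernel $\phi\ge0$ is radial and supported on a ball of radius $r$. There are *locked states*, in which groups move with different velocities and never meet. They require rational relations between the velocities, so they form a null set.

Whether local communication therefore produces global alignment for generic data is the question of emergence raised in [8, §1]. Shvydkoy [9] stated it precisely, for radially decreasing $C^1$ kernels.

* **Generic Alignment Conjecture.** For almost every initial datum, $\max|v_\alpha-v_{\alpha'}|\to0$.
* **Clustering Conjecture.** For almost every initial datum, the solution forms at most $2n$ clusters, a cluster being a class of agents with the same limiting velocity.

To my knowledge, the strongest previous results are the following, and all are positive.

* For $n=1$, every solution aligns (Dietert and Shvydkoy [2]).
* For almost every datum at least two agents align, so the first conjecture holds for $N=2$. It also holds for all $N$ in the sticky particle model [9].
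* Alignment holds under assumptions of connectivity or thickness [7, 8]. With noise and a Bochner-positive kernel, the kinetic equation relaxes unconditionally [8].

**Theorem 1.** *Let $n\ge3$ and $K\ge4$. There are $r_0,c_*>0$ with the following property. Let $0<r<r_0$.*

*(a) If $n\ge4$, let $\phi(x)=A_0\exp\big(-\lambda/(r^2-|x|^2)\big)$ for $|x|<r$ and $\phi=0$ otherwise, with any $A_0,\lambda>0$. For every sufficiently large $N$, there is a set of initial data of positive Lebesgue measure on which all velocities in (1) converge and the limits take exactly $K$ distinct values. Each value is taken by at least $c_*N$ agents.*

*(b) If $n=3$, the same conclusion holds for some radial $C^\infty$ kernel $\phi\ge0$ whose support is the closed ball of radius $r$.*

Part (a) disproves both conjectures. The kernel in (b) is not monotone. I do not settle the case $n=2$, or $n=3$ with a monotone kernel. The thresholds for $r$ and $N$ are not explicit.

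**The mechanism.** The agents form nearly rigid chains, called bodies. Distinct clusters graze each other at the edge of the communication range, with mean strength about $t^{-2}$. One cluster consists of many bodies joined with strength about $t^{-1}$. This cluster acts as a feedback controller, and steers the velocities onto the rational relations that a locked state requires.

Sections 2–5 construct a stable equilibrium of a reduced system. Sections 6–7 transfer it to (1).

## 2. The reduced system

A *network* in $\mathbb R^n$ consists of finitely many *bodies* $i$ with masses $m_i>0$, a partition of the bodies into *clusters*, and oriented *edges* $e=(i,j)$, each carrying a covector $\nu_e$. An edge inside a cluster is a *link*, and we set $\iota_e=1$. An edge between clusters is a *contact*, and we set $\iota_e=2$.

For a field $u=(u_i)$ write $u_e=u_{ij}=u_i-u_j$. Let $b_e=b_{ij}$ be the scalar field equal to $1$ at $i$, to $-1$ at $j$, and to $0$ elsewhere. Define

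$$T=\{U:\ U\text{ is constant on each cluster and }\nu_e(U_e)=0\text{ for every contact}\},$$

and fix $V\in T$. The reduced system, for vectors $c_i$ and weights $a_e>0$, is

$$m(c'-c)=-\sum_e b_eF_e,\qquad(\log a_e)'=\iota_e+\nu_e(c_e),\qquad
F_e=\begin{cases}a_ec_e&\text{for links,}\\ a_eV_e&\text{for contacts.}\end{cases}\tag2$$

Here $'$ stands for $t\,d/dt$. As motivation, (2) arises from $m\dot v=-\sum\gamma_eb_ev_e$, $\dot\gamma_e=\gamma_e\nu_e(v_e)$ on putting $v=V+c/t$ and $\gamma_e=a_et^{-\iota_e}$ and dropping lower-order terms.

System (2) makes sense for $c$ modulo $T$. We look for equilibria

$$mc=\sum_e b_eF_e,\qquad \nu_e(c_e)=-\iota_e.\tag3$$

Let $L=\sum_{\rm links}a_eb_eb_e^{\top}$. The linearization in $p=\delta c$ and $g=\delta\log a$ is

$$m(p'-p)=-Lp-\sum_eb_eF_eg_e,\qquad g_e'=\nu_e(p_e).\tag4$$

The equilibrium is *stable* if (4) modulo $T$ is Hurwitz, that is, has all its eigenvalues in $\operatorname{Re}s<0$. The matrix of (4) is the identity on $T$. So stability means that (4) has exactly $\dim T$ eigenvalues in $\operatorname{Re}s\ge0$.

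Put $J=K-2$. A *wheel* is a network with clusters $S,R_1,\dots,R_J,O$ and the following contacts.

* The *ring* contacts $S\to R_1\to\dots\to R_J\to S$ share one covector $k\neq0$.
* A *spoke* joins each of $S,R_1,\dots,R_J$ to $O$. The spoke covectors are pairwise linearly independent modulo $k$.

Every wheel has two properties.

**(W1)** On cluster-constant fields, the only linear relation among the contact functionals $\nu_e(U_e)$ is that the ring functionals sum to zero. To see this, test a relation on fields supported on one ring cluster.

**(W2)** For each contact, $U\mapsto U_e$ maps $T$ onto $\ker\nu_e$. Take $U_O=0$. For a spoke, prescribe $U$ on its ring cluster and solve two independent equations on each other ring cluster. For a ring contact, use that the two adjacent spoke covectors cut distinct hyperplanes in $\ker k$.

**Proposition 2.** *For every $J\ge2$ there are a wheel in $\mathbb R^3$, a field $V\in T$ with $J+2$ distinct values, and a stable equilibrium such that:*

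*(i) the links connect each cluster, and the nonzero eigenvalues of $m^{-1}L$ exceed $1$;*

*(ii) all contact covectors have the same length in some Euclidean norm.*

We first write down an explicit linear system, the *plant*, which need not be stable. We then stabilize it by attaching light bodies to $S$.

## 3. The plant

Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis and $\mathsf x,\mathsf y,\mathsf z$ the dual basis. Put $\mathbf e=(1,1,1)$ and $\tau=\mathsf x+\mathsf y+\mathsf z$.

* The cluster $S$ has three bodies $1,2,3$ of mass $1$, and velocity $0$.
* Each $R_j$ is one body, of mass $M_j$ and velocity $U_j$. The points $0,\ U_1=\mathbf e_1,\ U_2,\dots,U_J=\mathbf e_2$ are the consecutive vertices of a strictly convex polygon in $\{\mathsf z=0\}$.
* The cluster $O$ is one body of velocity $\mathbf e_3$. For now its mass is infinite, meaning $c_O=0$ and $p_O'=p_O$.

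Write $R_0$ for body $1$ and $R_{J+1}$ for body $2$, with $U_0=U_{J+1}=0$. Put $\kappa=(J+1)/3$ and $\zeta_j=6+2j/\kappa$.

| edge | weight $a_e$ | covector $\nu_e$ |
|---|---|---|
| link $21$ | $2$ | $(\mathsf z+\tau)/6$ |
| link $31$ | $2$ | $-\mathsf z/9$ |
| ring $(R_j,R_{j+1})$, $0\le j\le J$ | $15$ | $k=-\kappa\mathsf z$ |
| spoke $(R_j,O)$, $1\le j\le J$ | $M_j\zeta_j$ | $\nu_j$ |
| spoke $(3,O)$ | $15$ | $\mathsf y/6$ |

The covector $\nu_j$ is defined by

$$\nu_j(U_j-\mathbf e_3)=0,\qquad15\nu_j(U_{j-1}-U_j)=\beta_jM_j,\qquad15\nu_j(U_{j+1}-U_j)=(2-\beta_j)M_j .$$

We take $\beta_1=2$, and $\beta_2,\dots,\beta_J$ nonzero and generic. On $\{\mathsf z=0\}$, the covector $\nu_1$ is not parallel to $\mathsf y$, and the direction of $\nu_j$ varies with $\beta_j$. So the network is a wheel.

On $S$, the matrix $L$ has eigenvectors $(1,1,1)$, $(0,1,-1)$, $(-2,1,1)$, with eigenvalues $0,2,6$. The first equation in (3) reads $((L-1)c)_i=15\mathbf e_i$ on $S$. Its solution, together with that for the $R_j$, is

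$$c_1=(-3,-6,-6),\qquad c_2=(-6,3,-12),\qquad c_3=(-6,-12,3),$$

$$c_{R_j}=15M_j^{-1}(2U_j-U_{j-1}-U_{j+1})+\zeta_j(U_j-\mathbf e_3).$$

In particular $\mathsf z(c_{R_j})=-\zeta_j$ for $0\le j\le J+1$, and

$$c_{21}=(-3,9,-6),\qquad c_{31}=(-3,-6,9),\qquad c_{23}=(0,15,-15)$$

lie in $\ker\tau$. The second equation in (3) now follows by substitution.

We add to (4) a degenerate link $23$, with $F_{23}=c_{23}$, covector $\mathsf x$, and no contribution to $L$. It will arise as a limit of genuine links. The *plant* is the resulting system modulo $T$. Constant fields lie in $T$, so we may take $p_O=0$.

The inputs (forces on the bodies $1,2,3$) and the outputs of the plant are

$$\mathcal U=\operatorname{span}\{b_{21}c_{21},\ b_{31}c_{31},\ b_{23}c_{23}\},\qquad\mathcal Y=\operatorname{span}\{\tau(p_{21}),\ \tau(p_{31})\}.$$

**Lemma 3.** *For generic $\beta_2,\dots,\beta_J$ and any $M_j>0$, let $s$ be an eigenvalue of the plant with $\operatorname{Re}s\ge0$. Then no eigenvector for $s$ is annihilated by $\mathcal Y$, and no left eigenvector for $s$ annihilates $\mathcal U$.*

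*Proof.* Let $(p,g)$ solve the eigenvalue equation modulo $T$. Put $\sigma=s(s-1)$ and $P=-m^{-1}(Lp+\sum b_eF_eg_e)$. If $s\ne1$, choose the representative so that $P=(s-1)p$. If $s=1$, then $P\in T$. In both cases

$$sg_e=\nu_e(p_e),\qquad\sigma g_e=\nu_e(P_e).$$

Let $w_j$ and $u_j$ be the values of $g$ on $(R_j,R_{j+1})$ and $(R_j,O)$, and let $Z_j=\mathsf z(P_{R_j})$. Then

$$Z_j=\zeta_ju_j,\quad\sigma u_j=\beta_jw_{j-1}+(2-\beta_j)w_j\quad(1\le j\le J),\qquad\sigma w_j=\kappa(Z_{j+1}-Z_j)\quad(0\le j\le J).\tag5$$

Downward induction in (5) gives:

$(*)$ If $w_J=Z_{J+1}=0$, then all $w_j$ and $u_j$ vanish, and so do $P_{R_1},\dots,P_{R_J}$.

Put $g_1=w_0$, $g_2=w_J$ and $g_3=g_{(3,O)}$. The equations on $S$ are

$$P+Lp+2b_{21}c_{21}g_{21}+2b_{31}c_{31}g_{31}+b_{23}c_{23}g_{23}=15(g_1\mathbf e_1,\ g_2\mathbf e_2,\ g_3\mathbf e_3).\tag6$$

**Step 1: $s=0$ is not an eigenvalue.** Since $\beta_1=2$, (5) gives $g_1=0$. The ring equations give $\mathsf z(p_{21})=0$. The other edges at $S$ then give

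$$\tau(p_{21})=\mathsf z(p_{31})=\mathsf x(p_{23})=\mathsf y(p_3)=0.$$

The rows of $15(L-1)^{-1}$ are the $c_i$, so (6) yields $\tau(p_i)=c_i\cdot(0,g_2,g_3)$. Hence $(g_2,g_3)=(2\vartheta,3\vartheta)$ for some $\vartheta$, and $\tau(p_3)=-15\vartheta$.

Summing (6) over the bodies gives $\sum\mathsf x(p_i)=0$ and $\mathsf z(p_i)=-15\vartheta$. So $\mathsf x(p_3)=0$, and then $\mathsf x(p)=0$ on $S$. The $\mathsf x$-component of (6) gives $g_{21}=g_{31}=0$. The $\mathsf z$-component at body $1$ then gives $\vartheta=0$. Thus $p=0$ on $S$ and $g_{23}=0$, and $(*)$ shows that $(p,g)=0$.

In Steps 2 and 3, assume that $\tau(p_1)=\tau(p_2)=\tau(p_3)$. Applying $\tau$ to (6) gives $g_1=g_2=g_3=:\bar g$. Summing (6) gives $P_1+P_2+P_3=15\bar g\,\mathbf e$.

**Step 2: eigenvectors for $s=1$.** By (5), $\bar g=w_0=0$. Since $P\in T$, it vanishes on $S$. By $(*)$, $g$ vanishes on all contacts.

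Apply $\nu_{31}$ to (6) at body $3$. Since $\nu_{31}(p_{31}+c_{31}g_{31})=0$, we get $g_{23}=0$. Hence $p_{21}=-c_{21}g_{21}$ and $p_{31}=-c_{31}g_{31}$. The ring equations give $\mathsf z(p_{21})=0$, so $g_{21}=0$. Then $\mathsf x(p_{23})=g_{23}=0$ gives $g_{31}=0$. Thus $g=0$ and $p\in T$.

**Step 3: eigenvectors for $s\ne0,1$.** Here $sg_{21}=\mathsf z(p_{21})/6$ and $sg_{31}=-\mathsf z(p_{31})/9$. The $\mathsf z$-component of (6) at body $1$ becomes $s\mathsf z(P_1)=2\mathsf z(P_{21}+P_{31})$, that is,

$$(s+6)Z_0=30\bar g.$$

So $\mathsf z(p)$ on $S$, $g_{21}$ and $g_{31}$ are linear functions of $(\bar g,Z_{J+1})$ with coefficients depending only on $s$. By the $\mathsf x$- and $\tau$-components of (6), the same holds for $p$ on $S$. When $\bar g=0$ we have $\mathsf z(P)=(0,1,-1)Z_{J+1}$ and

$$(s-1+L)\,\mathsf x(P)=\frac{Z_{J+1}}{s}\Big[\tfrac56(-2,1,1)+\tfrac16(0,1,-1)\Big],$$

which gives

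$$\mathsf y(P_3)=\Big[1-\frac2{3(s+1)(s+5)}\Big]Z_{J+1}.$$

The bracket is nonzero for $\operatorname{Re}s\ge0$. For general $\bar g$, the equation $\mathsf y(P_3)=6\sigma\bar g$ therefore gives $Z_{J+1}=\Gamma(s)\bar g$, with $\Gamma$ independent of the $\beta_j$.

If $\bar g=0$, it follows that $p=0$ on $S$, and everything vanishes by (6) and $(*)$.

Suppose $\bar g=1$. By (5), $Z_1=2\zeta_1/\sigma$ and

$$\frac{2\zeta_1}\sigma-\frac\sigma\kappa=\frac{30}{s+6}.\tag7$$

This leaves finitely many values of $s$, independent of $\beta_2,\dots,\beta_J$. Fix one. Starting from $w_J=1$ and $Z_{J+1}=\Gamma(s)$, the downward recursion (5) expresses $Z_1$ as a polynomial in $1/\beta_2,\dots,1/\beta_J$. It suffices to show that this polynomial is not identically $2\zeta_1/\sigma$.

Suppose it is, and set $1/\beta_j=0$ for $j\ge3$. Then $w_2=1$, the value $Z_2$ does not depend on $\beta_2$, and

$$Z_1=Z_2-\frac\sigma\kappa\Big(1+\frac{\sigma Z_2/\zeta_2-2}{\beta_2}\Big).$$

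Hence $Z_2=2\zeta_2/\sigma$ and $\sigma^2=2\kappa(\zeta_2-\zeta_1)=4$. Now (7) gives $s+6=\pm5$, contradicting $\operatorname{Re}s\ge0$.

**Step 4: left eigenvectors.** By Step 1, $s\ne0$. A left eigenvector is a functional $\sum m_i\xi_i(p_i)+\sum\psi_eg_e$ that vanishes on $T$ and satisfies

$$((s-1)m+L)\xi=\sum_e\psi_eb_e\nu_e\quad\text{off }O,\qquad s\psi_e=-\xi_e(F_e),\qquad\xi_O=0.$$

Suppose it annihilates $\mathcal U$. Then $\xi_e(c_e)=0$, and so $\psi_e=0$, on the three links. On $S$ we get

$$(s-1+L)\xi=(B_1\mathsf z,\ B_2\mathsf z,\ B_3\mathsf y),$$

where $B_i$ is a nonzero constant times $\psi_e$ for the contact $e$ at body $i$.

Write $\xi=\xi^\tau\tau+\xi^{\mathsf y}\mathsf y+\xi^{\mathsf z}\mathsf z$. The three link conditions are

$$\xi^{\mathsf z}_{21}=\tfrac32\xi^{\mathsf y}_{21},\qquad\xi^{\mathsf z}_{31}=\tfrac23\xi^{\mathsf y}_{31},\qquad\xi^{\mathsf z}_{23}=\xi^{\mathsf y}_{23}.$$

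They imply

$$0=3\xi^{\mathsf y}_{21}+2\xi^{\mathsf y}_{31}=\frac{5B_3}{2(s+5)}-\frac{B_3}{2(s+1)}=\frac{2sB_3}{(s+1)(s+5)}.$$

So $B_3=0$, and $\xi^{\mathsf y}$ and $\xi^{\mathsf z}$ are constant on $S$. Comparing $\mathsf z$-components at the three bodies gives $B_1=B_2=0$.

Let $s\neq1$. Then $\xi=0$ on $S$. Assume inductively that $\xi_{R_{j-1}}=0$ and $\psi_{(R_{j-1},R_j)}=0$. Then $\xi_{R_j}(U_{j-1}-U_j)=0$ and

$$(s-1)M_j\xi_{R_j}=\psi_{(R_j,O)}\nu_j+\psi_{(R_j,R_{j+1})}k.$$

Since $\beta_j\ne0$, the first coefficient vanishes. Then $\xi_{R_j}(U_j-\mathbf e_3)=0$, so the second vanishes too. By induction the functional is zero.

Let $s=1$. The last display, used inductively, gives $\psi=0$, since $\nu_j$ and $k$ are independent. So $\xi$ is cluster-constant. The functional annihilates $T$ and the cluster accelerations produced by all the contact forces $b_eF_eg_e$. We show that these together span all cluster-constant fields, which gives $\xi=0$.

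By (W1), the number of contacts exceeds the codimension of $T$ in those fields by one. So it suffices that the contact values $g$ producing an acceleration in $T$ form a space of dimension at most one. For such $g$, (5) holds with $\sigma=0$, and the spoke $(3,O)$ gives $w_J=0$. Then all $w_j$ vanish, and $g_3$ determines all $u_j$. ∎

## 4. Controllers

A *controller of type* $(o,\ell)\in\mathcal U\times\mathcal Y$ is an extra scalar variable $h$ that obeys $h'=\mu h+\rho\,\ell(p)$ and exerts the force $oh$ on the plant. The real numbers $\mu$ and $\rho$ are arbitrary. We describe a family of types and show that it can stabilize the plant. Section 5 realizes these controllers by bodies and links.

### 4.1 Modules

Fix an ordering $(A,B,C)$ of the bodies $1,2,3$, and $\gamma\in\{1,2\}$. A *module* has two bodies $\mathsf a,\mathsf b$ and four links

$$(1)=(\mathsf a,A),\qquad(2)=(\mathsf a,B),\qquad(3)=(\mathsf b,C),\qquad(4)=(\mathsf a,\mathsf b),$$

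with weights $(\gamma_1,\gamma_2,\gamma_3,\gamma_4)=(\gamma,1,1,1)$. Put $\hat c_i=c_i+5\mathbf e\in\ker\tau$ for $i=1,2,3$. Define $\hat c_{\mathsf a}$ and $\hat c_{\mathsf b}$ by

$$G_1+G_2+G_4=-5\mathbf e,\qquad G_3-G_4=-5\mathbf e,\qquad G_l=\gamma_l\hat c_{(l)}.\tag8$$

Then $G_1+G_2+G_3=-10\mathbf e$ and $G_4=\frac12(G_3-G_1-G_2)$. The span of $G_1,G_2,G_3$ thus contains $\mathbf e$, $c_{21}$ and $c_{31}$, so these vectors form a basis.

Choose covectors $n_1,n_2,n_3$ with $n_l(G_l)=0$. They are parametrized by the six numbers $H_{ll'}=n_l(G_{l'})$, $l\ne l'$. The *fast system* is

$$\varepsilon\hat p_{\mathsf a}'=-(f_1+f_2+f_4),\qquad\varepsilon\hat p_{\mathsf b}'=-(f_3-f_4),\qquad\varepsilon\hat g_{(l)}'=n_l(\hat p_{(l)})\quad(l\le3),\tag9$$

where $f_l=\gamma_l\hat p_{(l)}+G_l\hat g_{(l)}$. Its inputs are $\hat g_{(4)}$ and $\hat p_i=\frac13\tau(p_i)\mathbf e$ for $i=1,2,3$.

Let $L_0=\begin{pmatrix}\gamma+2&-1\\-1&2\end{pmatrix}$ and $\Delta=\det(s+L_0)$. By Schur's determinant formula, the characteristic polynomial of (9) for $\varepsilon=1$ is

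$$s^3\Delta^3-s\Delta\big[H_{12}H_{21}(s+2)^2+H_{13}H_{31}+H_{23}H_{32}\big]+(H_{12}H_{23}H_{31}+H_{13}H_{32}H_{21})(s+2).\tag{10}$$

*This polynomial is Hurwitz for a nonempty open set of $H$.* The argument is in the spirit of the nilpotent–Jacobian method [3]. Take $H_{21}=H_{32}=1$ and $H_{31}=0$. The polynomials $s\Delta(s+2)^2$, $s\Delta$ and $s+2$ are independent modulo $s^3$. So for small $\vartheta>0$ there are $H_{12},H_{23},H_{13}=O(\vartheta)$ making (10) divisible by $(s+\vartheta)^3$. The other six roots are close to those of $\Delta^3$, which are negative.

Let $\Pi$ be the projection onto $\ker\tau$ along $\mathbf e$. Whenever (10) is nonzero at $s=0$, the system (9) has a unique rest state, linear in the inputs. At rest, write

$$\hat p_{(4)}=Q\,\hat g_{(4)}+\mathcal Q(p),\qquad(\Pi f_1,\Pi f_2,\Pi f_3)=o\,\hat g_{(4)}+\mathcal R(p).\tag{11}$$

We regard $o$ as a triple of forces on $A,B,C$. Put $\varpi=\det(G_4,Q,\cdot)$ and $\ell=\varpi\circ\mathcal Q$. The map $\mathcal Q$ vanishes when the $\tau(p_i)$ are equal, so $\ell\in\mathcal Y$. We call $(o,\ell)$ *admissible* if (10) is Hurwitz and $\ell\neq0$.

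**Lemma 4.** *We always have $o\in\mathcal U$. The tensors $o\otimes\ell$ of admissible types span $\mathcal U\otimes\mathcal Y$.*

*Proof.* Write $u\wedge u'=\det(\mathbf e,u,u')$. The space $\mathcal U$ consists of the triples of forces in $\ker\tau$ with zero sum and zero torque $\sum\hat c_i\wedge o_i$. Take $p=0$. At rest $f_1+f_2+f_3=0$. By (8) and (9),

$$-(\hat c_A\wedge f_1+\hat c_B\wedge f_2+\hat c_C\wedge f_3)=\sum_l\hat c_{(l)}\wedge f_l=\sum_lG_l\wedge\hat p_{(l)}=-5\mathbf e\wedge(\hat p_{\mathsf a}+\hat p_{\mathsf b})=0.$$

So $o\in\mathcal U$.

The tensor $o\otimes\ell$ is a rational function of $H$. Its span over an open set of $H$ therefore contains its value at every $H$ for which (10) is nonzero at $s=0$. We evaluate it at $H_{12}=H_{23}=H_{31}=1$, with the other entries zero. Use coordinates in the basis $G_1,G_2,G_3$.

For $p=0$ and $\hat g_{(4)}=1$, the rest state has

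$$\hat p_{\mathsf a}=(\tfrac12,0,0),\quad\hat p_{\mathsf b}=(0,-\tfrac14,\tfrac12),\quad f_1=-\tfrac12G_1,\quad f_2=\tfrac12G_1+\tfrac14G_2,\quad f_3=f_4=-\tfrac14G_2.$$

So $Q=-G_4-\frac14G_2$, and $\varpi$ is a nonzero multiple of the sum of the first and third coordinates.

For general inputs, the first coordinate of $f_4=f_3$ vanishes at rest. The third coordinate of $f_4=-f_1-f_2$ is that of $\gamma(\hat p_A-\hat p_B)$. Since $\varpi(\hat p_{(4)})=\varpi(f_4)$, the output $\ell$ is a nonzero multiple of $\tau(p_{AB})$.

By (8), $\Pi\hat c_{\mathsf a}=(\gamma\hat c_A+\hat c_B+\frac12\hat c_C)/(\gamma+\frac32)$. Substituting in $o=-\frac12b_{AB}\Pi G_1-\frac14b_{CB}\Pi G_2$ gives

$$-8(\gamma+\tfrac32)\,o=b_{CB}c_{CB}+\gamma\,o_1,$$

with $o_1$ independent of $\gamma$. Using both values of $\gamma$, the span contains $b_{CB}c_{CB}\otimes\tau(p_{AB})$. The six orderings of $(A,B,C)$ give a basis of $\mathcal U\otimes\mathcal Y$. ∎

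### 4.2 Stabilization with real poles

The next lemma uses the interpolation viewpoint of Youla, Bongiorno and Lu [10].

**Lemma 5.** *Let $\mathsf n\neq0$ and $\mathsf d$ be coprime real polynomials, with $\mathsf d$ monic and $\deg\mathsf n<\deg\mathsf d$. There are a monic $\mathsf q$ with simple real roots and a real $\mathsf h$ with $\deg\mathsf h<\deg\mathsf q$ such that $\mathsf d\mathsf q-\mathsf n\mathsf h$ is Hurwitz.*

*Proof.* Let $j_0=\deg\mathsf d-\deg\mathsf n$. Consider the abelian Lie group

$$\mathcal G=(\mathbb R[s]/(\mathsf n))^\times\times\{1+\alpha_1s^{-1}+\dots+\alpha_{j_0}s^{-j_0}\bmod s^{-j_0-1}\}.$$

It has dimension $\deg\mathsf d$. Its components are distinguished by the signs at the real zeros of $\mathsf n$. A quotient of monic polynomials of equal degree, both coprime to $\mathsf n$, defines an element of $\mathcal G$.

Let $\alpha,\alpha'$ range over positive numbers exceeding the moduli of all zeros of $\mathsf n$. Any $\deg\mathsf d$ distinct fractions $1/(s+\alpha)$ are independent in the Lie algebra of $\mathcal G$. Indeed, the numerator of a vanishing combination is divisible by $\mathsf n$ and has degree less than $\deg\mathsf n$. By the inverse function theorem, the elements $(s+\alpha)/(s+\alpha')$ generate the identity component of $\mathcal G$.

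Choose a monic real-rooted $\mathsf q_0$ such that $\mathsf d\mathsf q_0>0$ at every real zero of $\mathsf n$. Then $\mathsf d\mathsf q_0/(s+\alpha)^{\deg\mathsf d\mathsf q_0}$ lies in the identity component, so it equals some $\prod_i(s+\alpha_i)/(s+\alpha_i')$ in $\mathcal G$. Put

$$\mathsf q=\mathsf q_0\prod_i(s+\alpha_i'),\qquad \mathsf H=(s+\alpha)^{\deg\mathsf d\mathsf q_0}\prod_i(s+\alpha_i).$$

Then $\mathsf h=(\mathsf d\mathsf q-\mathsf H)/\mathsf n$ is a polynomial of degree less than $\deg\mathsf q$, and $\mathsf d\mathsf q-\mathsf n\mathsf h=\mathsf H$ is Hurwitz. A small perturbation makes the roots of $\mathsf q$ simple. ∎

**Lemma 6.** *Finitely many controllers of admissible types make the plant Hurwitz.*

*Proof.* Let $\mathcal A$ be the matrix of the plant together with the controllers added so far. Assume it has the property stated in Lemma 3, and let $s_0$ be an eigenvalue with $\operatorname{Re}s_0\ge0$.

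By the Hautus test [4], the part of the system on the generalized eigenspace of $s_0$ is controllable from $\mathcal U$ and observable from $\mathcal Y$. So the transfer matrix from $\mathcal U$ to $\mathcal Y$ has a pole at $s_0$. By Lemma 4, so does $\ell(s-\mathcal A)^{-1}o$ for some admissible type.

Write this function as $\mathsf n/\mathsf d$ in lowest terms and apply Lemma 5. Expand $\mathsf h/\mathsf q=\sum\rho_i/(s-\mu_i)$. After a small perturbation, no $\mu_i$ is an eigenvalue of $\mathcal A$. Add the controllers of type $(o,\ell)$ with parameters $(\mu_i,\rho_i)$. The characteristic polynomial becomes

$$\frac{\det(s-\mathcal A)}{\mathsf d}\,(\mathsf d\mathsf q-\mathsf n\mathsf h).$$

It has fewer roots in $\operatorname{Re}s\ge0$, and none of those roots equals any $\mu_i$.

For such a root, an eigenvector annihilated by $\mathcal Y$ has zero components on the new controllers. The same holds for a left eigenvector annihilating $\mathcal U$. So the property in Lemma 3 persists, and induction finishes the proof. ∎

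## 5. Proof of Proposition 2

Choose the $M_j$ so that each $\nu_j$ has length one in the norm for which $\mathsf x$, $k$, $\nu_{(3,O)}$ are orthonormal. Fix controllers as in Lemma 6, and attach the corresponding module to $S$ for each of them.

Let $\delta,\varepsilon>0$. Give the module bodies mass $\delta\varepsilon^2$ and the module links weights $\delta\varepsilon\gamma_l$. Give the link $23$ weight $\varepsilon$, and give $O$ mass $1/\varepsilon$. Keep the weights $2$ and $15$ of the table. We let $\varepsilon\to0$ with $\delta$ fixed.

**The equilibrium.** Put $D=\Pi+\varepsilon^{-1}(1-\Pi)$, and $\hat c=D(c+5\mathbf e)$ on $S$. At the bodies $i=1,2,3$, the first equation of (3) becomes

$$(L\hat c)_i-\hat c_i=15\mathbf e_i-5\mathbf e.$$

At the module bodies it becomes (8), with $\varepsilon\hat c_{\mathsf a}$ and $\varepsilon\hat c_{\mathsf b}$ added to the right sides. At $\varepsilon=0$ this linear system is block triangular and invertible. So $\hat c$ converges to the values in Section 4.1, and $c_1,c_2,c_3$ converge to the values in Section 3.

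Let the $\zeta_j$ be the arithmetic progression from $\zeta_0=-\mathsf z(c_1)$ to $\zeta_{J+1}=-\mathsf z(c_2)$. Define $c_{R_j}$ and $c_O=O(\varepsilon)$ by the first equation of (3).

Multiply $\nu_{21}$, $\nu_{31}$, $\nu_{(3,O)}$ and $k$ by factors $1+o(1)$ so that the second equation of (3) holds on those edges. Rescale the $\nu_j$ to keep them of length one in the corresponding norm. Then restore $\nu_j(c_{R_j}-c_O)=-2$ by changing the $M_j$ by $o(1)$. The implicit function theorem applies, because at $\varepsilon=0$ the left side is a nonzero multiple of $1/M_j$. This gives (ii).

For the link $23$, take $\nu_{23}=\varepsilon^{-1}\mathsf x^\varepsilon$, where $\mathsf x^\varepsilon\to\mathsf x$ and $\mathsf x^\varepsilon(c_{23})=-\varepsilon$.

In a module, $G_4$ and $Q$ are independent because $\ell\ne0$. Choose a covector $n^0$ with $n^0(G_4)=-1$ and $n^0(Q)=\mu$. Put $n_4=n^0+(\rho/\delta)\varpi$. Choose $n_l^\varepsilon\to n_l$ with $n_l^\varepsilon(\hat c_{(l)})=-\varepsilon$ for $l\le3$ and $n_4^\varepsilon(\hat c_{(4)})=-1$. Set

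$$\nu_{(l)}=\varepsilon^{-1}n_l^\varepsilon\circ D\quad(l\le3),\qquad\nu_{(4)}=n_4^\varepsilon\circ D.$$

Now (3) holds exactly.

**Stability.** In (4), put $\hat p=\varepsilon Dp$ on the module bodies. Put $\hat g=\varepsilon g$ on the module links and on the link $23$. We have $\varepsilon D\to\frac13\mathbf e\,\tau$ and $D^{-1}\to\Pi$.

Up to changes of coefficients that tend to zero, the module equations become (9) and $\hat g_{(4)}'=n_4(\hat p_{(4)})$. The module exerts the forces $\delta D^{-1}f_l$, $l\le3$, on $A,B,C$. The remaining coefficients converge to those of the plant. So the matrix has the form

$$\begin{pmatrix}\mathcal A_{11}&\mathcal A_{12}\\\varepsilon^{-1}\mathcal A_{21}&\varepsilon^{-1}\mathcal A_{22}\end{pmatrix},$$

where the blocks converge and the limit of $\mathcal A_{22}$ is Hurwitz.

We use the standard two-scale eigenvalue theorem [5, Ch. 2]. For such a matrix, one group of eigenvalues converges to the spectrum of the limit of $\mathcal A_{11}-\mathcal A_{12}\mathcal A_{22}^{-1}\mathcal A_{21}$. The other eigenvalues, multiplied by $\varepsilon$, converge to the spectrum of the limit of $\mathcal A_{22}$.

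The first of these limits is obtained by putting (9) at rest. By (11), with $h=\delta\hat g_{(4)}$, each module contributes

$$h'=\mu h+\rho\,\ell(p)+\delta\,n^0(\mathcal Q(p)),\qquad\text{force}=oh+\delta\mathcal R(p).$$

As $\delta\to0$ this tends to the system of Lemma 6. Before taking the quotient, that system has exactly $\dim T$ eigenvalues in $\operatorname{Re}s\ge0$, all equal to $1$. Taking $\delta$ small and then $\varepsilon$ small gives a stable equilibrium.

Finally, the scalar system $m(p'-p)=-Lp$ on $S$ has the same two-scale form. Its fast blocks tend to $-L_0$, and its slow eigenvalues tend to $1,-1,-5$. This gives (i). ∎

## 6. Placing the agents

**Covectors.** Take the network of Proposition 2. After a linear change of coordinates, the norm in (ii) is the standard one. If $n=3$, let $4\ell_0$ be the common length of the contact covectors.

If $n\ge4$, embed $\mathbb R^3$ in $\mathbb R^n$ and fix $\ell_0>\max|\nu_e|$. Give each $\nu_e$ a positive fourth component so that $|\nu_e|=\iota_e^2\ell_0$. The equilibrium is unchanged, and (4) becomes block triangular. Each new coordinate contributes the block $1-m^{-1}L$. By (i), this block has the eigenvalue $1$ with multiplicity $K$, and its other eigenvalues are negative. By (W1), $\dim T$ also grows by $K$ for each new coordinate. So the equilibrium stays stable.

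A stable equilibrium of (2) modulo $T$ persists under small changes of $m$, $\nu$ and $V\in T$ within the class of wheels. Indeed, $T$ varies continuously by (W1), and the implicit function theorem applies. Keeping lengths fixed, we may therefore assume that each contact direction $\hat n_e=\nu_e/|\nu_e|$ is parallel to a primitive integer vector $k_e$. Define $\hat n_e$ for links by the same formula. Scaling $m$ and $a$ together, we may assume $\sum m_i=1$.

**The kernel.** Put $\Lambda=\lambda\ell_0/(2r)$. In case (a), set $r_e=r$ and $\lambda_e=\lambda$ for all edges.

In case (b), take $A_0=\lambda=1$ and make the same choice for contacts. For links choose distinct $r_e\in(2r/3,r)$, and put $\lambda_e=2\Lambda r_e/|\nu_e|$. Let $\phi$ be smooth, radial and zero outside the open ball of radius $r$. Inside the ball, let it equal $\exp(-\lambda_e/|r_e^2-|x|^2|)$ near each sphere $|x|=r_e$ and be positive off these spheres.

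In both cases,

$$\nu_e=2\Lambda\,\iota_e^2\,r_e\lambda_e^{-1}\,\hat n_e.\tag{12}$$

**Positions.** For a contact, the *height* $\hat n_e\cdot x\bmod|k_e|^{-1}$ is a $1$-Lipschitz map from $\mathbb T^n$ to a circle. We choose reference positions $\bar x_\alpha$ for $N$ agents, divided into bodies, with the following properties.

1. Each body is connected by steps of length at most $r/2$.
2. Each edge $e=(i,j)$ has two *tip* agents, one in $i$ and one in $j$. No agent is a tip of two edges. Write $x_e$ for the position of the first tip minus that of the second.
3. For a link, $\bar x_e=-r_e\hat n_e$. All other pairs from different bodies of one cluster are more than $r$ apart.
4. For a contact, $\hat n_e\cdot\bar x_e\equiv-r$. All other pairs from different clusters are more than $r$ apart in height. Here two ring clusters are compared by the ring height, and a ring cluster and $O$ by the height of their spoke.

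To construct them, choose a solid ellipsoid for each cluster. All are small balls except that of $R_1$. That one is a thin needle, with axis perpendicular to its spoke direction but not to the ring direction. Choose its length so that the widths of the ring clusters in the ring direction, plus $(J+1)r$, equal the length of the ring height circle.

Place the two tips of each contact at the boundary points with outer normals $\hat n_e$ and $-\hat n_e$, respectively. By (W1) and the choice of length, we can translate the ellipsoids so that all the equalities in 4 hold. The strict inequalities in 4 then hold provided all other agents are interior points.

Inside the ball of $S$, choose disjoint short segments in the link directions. Assign the two halves of each segment to the two bodies of its link. For each body of the network, join its half-segments and contact tips by a polygonal tree inside its ellipsoid. Since $n\ge3$, the trees of $S$ can be made disjoint except at the midpoints of the segments. Remove a piece of length $r_e$ around each midpoint.

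Place agents along the trees with spacing at most $r/2$, and exactly $r/2$ next to a link tip. For $r$ small, properties 1–4 hold.

Finally, add agents at the positions of existing agents that are not tips. For every large $N$, the fractions of agents in the bodies can be made arbitrarily close to the $m_i$. By persistence, we may take $m_i$ to be these fractions. Fix such an $N$. Denote the cluster velocities by $V^*\in T$ and the stable equilibrium by $X^*=(c^*,\log a^*)$, with $c^*\in T^\perp$.

## 7. Proof of Theorem 1

We start at a large time $t_0$, which is harmless because (1) is autonomous. The method is averaging with small divisors; see [6] for the classical theory. We first remove the resonant terms from (1). We then show that the removal has no effect on a set of positive measure.

### 7.1 Variables

Let $v_i$ be the mean velocity of body $i$, and put $\varsigma=\Lambda/(t\log^2t)$. Write

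$$(v_i)=V+\varsigma c,\qquad V\in T,\quad c\in T^\perp.$$

For an agent $\alpha$ in body $i$, write

$$v_\alpha=v_i+t^{-2}\Omega_\alpha,\qquad x_\alpha=\bar x_\alpha+\int_{t_0}^tV_i\,dt+y_\alpha .$$

Translations in $T$ preserve the height differences in property 4. So while $y$ is small, the only interactions between different bodies are between the two tips of an edge. Write $\Omega_e$ for the difference of $\Omega$ between these tips.

For a link, put $a_e=t\phi(x_e)/N^2$.

For a contact, write $x_e=\theta_e-\varrho_e\hat n_e$. Here $\varrho_e$ is close to $r$, and $\theta_e$ lies in the $(n-1)$-torus of points of height zero. With $d_e=r^2-\varrho_e^2$, we have $\phi(x_e)=\varphi(d_e,\theta_e)$, where

$$\varphi(d,\theta)=A_0e^{-\lambda/(d-|\theta|^2)}\mathbf 1_{|\theta|^2<d}=\sum_q\varphi_q(d)e^{iq\cdot\theta}$$

and $q$ runs over a lattice in $\hat n_e^\perp$. The layer-cake formula gives

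$$\varphi_0(d)=C\int_0^\infty e^{-\lambda/d-u}\Big(\frac{d^2u}{\lambda+du}\Big)^{\frac{n-1}2}\,\mathrm du=d^{n-1}e^{-\lambda/d}h_0(d),\tag{13}$$

with $h_0$ smooth and positive up to $d=0$. Put $a_e=t\varphi_0(d_e)/(N^2\varsigma)$. We regard $d_e$ and $\varrho_e$ as functions of $(t,a_e)$.

Let $X=(c,\log a)$ and $Y=(X,V,y,\theta,\Omega)$. These variables are redundant, but they satisfy a closed system. For small $\rho_1,\rho_2,\eta>0$, we work in the region

$$\|X-X^*\|\le2\rho_1,\qquad|V-V^*|\le\rho_2,\qquad|y|\le\rho_2,\qquad|\Omega|\le t^{(n+1)\eta},\tag{14}$$

where $\|\cdot\|$ is a Euclidean norm fixed below.

In this region (13) gives $\lambda/d_e=2\log t+O(\log\log t)$. Hence $\varphi$ and its derivatives in $(d,\theta)$ of any fixed order are $O(t^{-2}\log^Ct)$.

The letter $E$ denotes any function of $(t,Y)$ satisfying $|E|+|\partial_YE|=O(t^{C_n\eta})$ on (14), with $C_n$ depending only on $n$. Only finitely many such terms occur. We fix $\eta$ so small that all these bounds are $O(t^{1/20})$ and $(n+1)\eta<1/20$.

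### 7.2 The modified system

Let $\chi$ be a smooth even cutoff, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. The *modified system* keeps the interactions inside bodies and along edges, but at each contact replaces $\varphi$ by

$$\varphi^\sharp=\varphi-\sum_{q\ne0}\chi(|q|t^{-\eta})\,\chi(t^{(n+1)\eta}q\cdot V_e)\,\varphi_qe^{iq\cdot\theta}.\tag{15}$$

Then $\varphi^\sharp=O(t^{-2+n\eta})$. Define

$$\Psi_e=\sum_{q\ne0}\chi(|q|t^{-\eta})\,\frac{1-\chi(t^{(n+1)\eta}q\cdot V_e)}{i\,q\cdot V_e}\,\varphi_qe^{iq\cdot\theta}.$$

Since $\varphi$ is smooth, its modes with $|q|\ge t^\eta/2$ contribute less than any power of $t$, also after differentiation. Therefore

$$\varphi^\sharp=\varphi_0+V_e\cdot\nabla_\theta\Psi_e+t^{-3}E.$$

The function $\Psi_e$, its first derivatives in $(d,\theta,V)$, and $t\partial_t\Psi_e$ are all of the form $t^{-2}E$. Also $\dot\theta_e-V_e$, $\dot d_e$ and $\dot V$ are of the form $t^{-1}E$. Hence

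$$\frac d{dt}(\Psi_eV_e)=(\varphi^\sharp-\varphi_0)V_e+t^{-3}E.$$

The mean velocities satisfy

$$m\dot v=-N^{-2}\sum_eb_e\phi_e\,(v_e+t^{-2}\Omega_e),$$

where $\phi_e=\phi(x_e)$ for links and $\phi_e=\varphi^\sharp$ for contacts. Define $\tilde V\in T$ and $\tilde c\in T^\perp$ by

$$\tilde v=v+N^{-2}m^{-1}\sum_{\rm contacts}b_e\Psi_eV_e=\tilde V+\varsigma\tilde c.$$

Then $\tilde V=V+t^{-2}E$, $\tilde c=c+t^{-1}E$, and

$$\tilde v'=-\varsigma\,m^{-1}\sum_eb_eF_e+t^{-2}E,\tag{16}$$

with $F_e$ as in (2). Direct differentiation gives, for links and contacts respectively,

$$(\log a_e)'=1-\frac{2\Lambda}{\lambda_e}\,\frac{\log^2\big(A_0t/(N^2a_e)\big)}{\log^2t}\;x_e\cdot c_e+t^{-1}E,$$

$$(\log a_e)'=2+\frac2{\log t}+\frac{2\Lambda\varrho_e}{\log^2t}\,(\partial_d\log\varphi_0)(d_e)\;\hat n_e\cdot c_e+t^{-1}E.$$

For a link, $x_e$ is an affine function of $y$. By (12) and (13), the coefficient of $c_e$ in each formula tends to $\nu_e$ as $t\to\infty$ and $y\to0$. Its derivative in $\log a_e$ tends to zero.

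Put $\tilde X=(\tilde c,\log a)$. Since $\varsigma'/\varsigma=-1-2/\log t$, we obtain

$$\begin{aligned}
\tilde X'&=f(t,\tilde X,\tilde V,y)+t^{-1}E,\\
\tilde V'&=\varsigma f_1(\tilde X,\tilde V)+t^{-2}E,\\
y_\alpha'&=\Lambda(\log t)^{-2}c_i+t^{-1}\Omega_\alpha,\\
\theta_e'&=tV_e+\operatorname{proj}_{\hat n_e^\perp}\big(\Lambda(\log t)^{-2}c_e+t^{-1}\Omega_e\big),\\
\dot\Omega&=-\mathcal L_y\Omega+E_0+t^{-1}E.
\end{aligned}\tag{17}$$

The terms have the following properties.

* The functions $f$ and $f_1$ are bounded in $C^1$ in the state variables, uniformly in $t$. They are affine in $(c,V)$, which justifies replacing $(c,V)$ by $(\tilde c,\tilde V)$.
* As $t\to\infty$, $V\to V^*$ and $y\to0$, the map $f(t,\cdot,V,y)$ converges in $C^1$ to the vector field $f_0$ of (2) modulo $T$.
* The matrix $\mathcal L_y$ is the Laplacian of the interactions inside bodies, and is smooth in $y$. The field $\Omega$ has zero mean on each body. So property 1 gives $\langle\mathcal L_y\Omega,\Omega\rangle\ge c_0|\Omega|^2$ with $c_0>0$.
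* The forcing $E_0$ is linear in the vectors $t^2\phi_ev_e$. It is of class $E$, does not depend on $\Omega$, and is $O(t^{n\eta})$.

### 7.3 Trapping

Since $Df_0(X^*)$ is Hurwitz, we can choose $\|\cdot\|$ so that its symmetric part is negative definite. Choose $\rho_1$ small, then $\rho_2$ small, then $t_0$ large. On (14), the symmetric part of $\partial_Xf$ is then negative definite, and $\tilde X'$ points inward on the sphere $\|\tilde X-X^*\|=\rho_1$.

At time $t_0$, the variables $(y,c,\Omega,V)$ are affine local coordinates on phase space. Let $\mathcal O$ be the open set of $(y,c,\Omega)$ with

$$\|X-X^*\|<\rho_1/2,\qquad|y|<\rho_2/2,\qquad|\Omega|<1,$$

and with $|x_e|<r_e$ for every link. It is nonempty: by property 2, moving one tip of each edge by $O(1/\log t_0)$ achieves $a=a^*$. Let $\mathcal B\subset T$ be the closed ball of radius $\rho_2/2$ about $V^*$.

Start in $\mathcal O\times\mathcal B$. As long as (14) holds, (17) gives

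$$\|\tilde X-X^*\|\le\rho_1,\qquad|y-y(t_0)|\le\frac C{\log t_0},\qquad|V-V(t_0)|\le t_0^{-1/2},\qquad|\Omega|\le Ct^{n\eta}.$$

So the solution never leaves (14). Moreover $V(t)$ has a limit $V^\infty$, with

$$|V(t)-V^\infty|\le t^{-1/2}.\tag{18}$$

The velocity of each agent in body $i$ tends to $V_i^\infty$.

### 7.4 Lipschitz dependence

Fix a point of $\mathcal O$. We claim that $V(t_0)\mapsto V^\infty$ is Lipschitz on $\mathcal B$.

Let $\delta Y$ be the derivative of the solution in a unit direction of $V(t_0)$. Let $C_0\ge1$ bound $\partial_yf$, and put

$$\mathcal N=\max\big\{|\delta\tilde V|,\ \ t^{-1/2}\|\delta\tilde X\|,\ \ 4C_0t^{-1/2}|\delta y|,\ \ t^{-5/4}|\delta\theta|,\ \ t^{-4/3}|\delta\Omega|\big\}.$$

The change to the tilde variables is $O(t^{-19/20})$ in $C^1$, so $|\delta Y|\le Ct^{4/3}\mathcal N$. The variation of any term $t^{-1}E$ is therefore $O(t^{2/5}\mathcal N)$. Differentiating (17) gives, for upper right derivatives,

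$$\begin{aligned}
|\delta\tilde V|'&\le Ct^{-1/2}\mathcal N,\\
\|\delta\tilde X\|'&\le C_0|\delta y|+Ct^{2/5}\mathcal N,\\
|\delta y|'&\le C(\log t)^{-2}\|\delta\tilde X\|+Ct^{2/5}\mathcal N,\\
|\delta\theta|'&\le Ct\,\mathcal N,\\
|\delta\Omega|'&\le t\big(-c_0|\delta\Omega|+Ct^{13/10}\mathcal N\big).
\end{aligned}$$

For $t_0$ large, each of the last four entries in the definition of $\mathcal N$ is decreasing whenever it attains the maximum. For example, the second then has derivative at most $(-\frac12+\frac14+o(1))\mathcal N$.

Hence $\dot{\mathcal N}\le Ct^{-3/2}\mathcal N$. So $|\delta\tilde V|$ is bounded uniformly in time and on $\mathcal B$, which proves the claim.

### 7.5 Conclusion

For $\delta_1>0$, let $\mathcal D$ be the closed set of $V\in T$ such that $|V-V^*|\le\rho_2/4$ and

$$|q\cdot V_e|\ge\delta_1|q|^{-n}$$

for every contact $e$ and every nonzero $q$ in its lattice. By (W2), these inequalities remove a set of measure at most $C\delta_1\sum|q|^{-n-1}$. Fix $\delta_1$, before choosing $t_0$, so that $\mathcal D$ has positive measure in $T$.

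Suppose $V^\infty\in\mathcal D$. For $t\ge t_0$ and $0<|q|\le t^\eta$, (18) gives

$$|q\cdot V_e(t)|\ge\delta_1t^{-n\eta}-Ct^{\eta-1/2}\ge t^{-(n+1)\eta}.$$

So the sum in (15) vanishes at all times. **The solution of the modified system is then a solution of (1).**

Fix a point of $\mathcal O$. By (18), the continuous map $V(t_0)\mapsto V^\infty$ moves each point of $\mathcal B$ by less than $\rho_2/4$. By Brouwer's theorem, its image contains $\mathcal D$. The map is Lipschitz, so it sends null sets to null sets. Hence the preimage of $\mathcal D$ has positive measure in $\mathcal B$.

The set $\{V^\infty\in\mathcal D\}$ is closed in $\mathcal O\times\mathcal B$. By Fubini's theorem it has positive Lebesgue measure. On this set the solutions satisfy (1), and their velocities converge to the values of $V^\infty$. For $\rho_2$ small these are $K$ distinct vectors. Each is taken by a fraction of the agents equal to the mass of its cluster, which is bounded below independently of $r$ and $N$. This proves Theorem 1. ∎

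## References

1. F. Cucker and S. Smale, *Emergent behavior in flocks*, IEEE Trans. Automat. Control 52 (2007), 852–862.
2. H. Dietert and R. Shvydkoy, *On Cucker–Smale dynamical systems with degenerate communication*, arXiv:1903.00094.
3. J. H. Drew, C. R. Johnson, D. D. Olesky and P. van den Driessche, *Spectrally arbitrary patterns*, Linear Algebra Appl. 308 (2000), 121–137.
4. M. L. J. Hautus, *Controllability and observability conditions of linear autonomous systems*, Indag. Math. 31 (1969), 443–448.
5. P. Kokotović, H. K. Khalil and J. O'Reilly, *Singular Perturbation Methods in Control*, Academic Press, 1986.
6. P. Lochak and C. Meunier, *Multiphase Averaging for Classical Systems*, Springer, 1988.
7. J. Morales, J. Peszek and E. Tadmor, *Flocking with short-range interactions*, J. Stat. Phys. 176 (2019), 382–397.
8. R. Shvydkoy, *Environmental averaging*, EMS Surv. Math. Sci. 11 (2024), 277–413; arXiv:2211.00117.
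9. R. Shvydkoy, *Generic alignment conjecture for systems of Cucker–Smale type*, arXiv:2304.07860.
10. D. C. Youla, J. J. Bongiorno and C. N. Lu, *Single-loop feedback-stabilization of linear multivariable dynamical plants*, Automatica 10 (1974), 159–173.
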